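\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\PW}{\mathrm{P}_{W}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Vanishing of size--interval correlations at avalanche critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the driven random-field Ising model at $T=0$ have indicated that, at the critical point of an infinite system, the size of an avalanche is correlated with the following waiting interval but not with the preceding one. We prove that this is a finite-size effect. For $N$ spins on any regular graph, at any disorder and field, the two correlation coefficients differ by $O(N^{-1/4})$, and by $O(N^{-1/2})$ in a field window of fixed width. Both vanish in any fixed window where the second moment of the sizes diverges, and at any field where the magnetization is continuous. The exponent $1/2$ is optimal. It is attained at a first-order jump, with an amplitude that we compute.
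\end{abstract}

\maketitle

Many slowly driven disordered systems respond through avalanches separated by quiet intervals \cite{Sethna2001}. The simplest question about their predictability is whether the size of one event carries information on the wait for the next. Such a dependence has been measured for earthquakes and forest fires \cite{Corral} and studied for pulsar glitches \cite{Melatos}. Temporal correlations can also be created by a detection threshold \cite{Janicevic}. Cerruti and Vives \cite{CV} looked for an intrinsic effect in the three-dimensional random-field Ising model (RFIM) with metastable dynamics \cite{Sethna1993}. In their simulations at the critical point, the correlation coefficient between a size and the following interval stayed near $0.4$, while the one with the preceding interval decayed with system size. With the support of a heuristic scaling argument, they concluded that the first survives in the thermodynamic limit and the second does not. Later work has described the triggering of avalanches as Poissonian in mean-field models \cite{Baro} and, for short-range couplings, under the assumption of a finite mean size \cite{Nampoothiri}, which leaves out the critical point. Correlations between sizes have been computed at depinning \cite{LeDoussal}, and rigorous work on the RFIM dynamics has concerned the existence of large avalanches \cite{Ding}. To our knowledge the claim of Ref.~\cite{CV} has been neither proved nor refuted.

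In this letter we refute it, and we determine what remains of the effect in a large system. The results are inequalities that require no knowledge of the critical point. We place spins $S_j=\pm1$ on a graph with $N$ sites and coordination number $z$. The main example is the periodic lattice with $N=L^d$ and $z=2d$. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle jk\rangle}S_jS_k-\sum_j(h_j+H)S_j ,
\end{equation}
where the $h_j$ are independent centered Gaussians of variance $\sigma^2$. The field $H$ rises adiabatically from $-\infty$. If $B$ is the set of up spins and $n_j(B)$ counts the neighbors of $j$ in $B$, spin $j$ flips when $h_j+\theta_j\ge0$, where
\[
\theta_j(B,H)=H-z+2n_j(B).
\]
Call $B$ \emph{reachable} at $H$ if its sites can be flipped one by one according to this rule, starting from the empty set. Call it \emph{stable} if $h_j+\theta_j(B,H)<0$ for all $j\notin B$. By induction along the flips, every reachable set lies in every stable set. So exactly one set $\eta(H)$ has both properties. It is the state at $H$, and it grows with $H$ and with each $h_j$ \cite{Sethna1993,Dhar}. We write $\E$ and $\Prob$ for disorder averages and probabilities, and $m(H)=\E[2|\eta(H)|/N-1]$ for the mean magnetization.

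An avalanche is a jump of $\eta$ from a set $B_-$ to a set $B_+$. It has size $s=|B_+\setminus B_-|$, and it is preceded and followed by field intervals $\delta_-$ and $\delta_+$. Given a window $W=[H_1,H_2]$ of width $w$, we pool the avalanches that occur in $W$ over all realizations of the disorder. Averages and probabilities in this pool are written $\av{\cdot}$ and $\PW$, and
\[
s_1=\av{s},\qquad s_2=\av{s^2}^{1/2},\qquad b=\sigma/\sqrt N .
\]
We use the rescaled intervals $t_\pm=N\min(\delta_\pm,1)$. The cap gives the first and last avalanches finite intervals, and Eq.~(\ref{tail}) will show that it is reached with probability $O(e^{-c\sqrt N})$. Throughout, $W\subset[-H_0,H_0]$, $\sigma$ lies in a compact subset of $(0,\infty)$, and $N$ is large. The positive constants $c,C$ may change from line to line. In the general bounds they depend only on $z$, $H_0$ and the range of $\sigma$.

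We begin with the distribution of the waiting intervals. Let $Q(\theta)=\Prob(h_j<-\theta)$ and $\lambda=-Q'/Q$. For a Gaussian, $\lambda>0$ and $0\le\lambda'\le\sigma^{-2}$. The triggering rate per site and its mean are
\[
r(B,H)=\frac1N\sum_{j\notin B}\lambda(\theta_j(B,H)),\quad
\bar r(H)=\E\, r(\eta(H),H).
\]
Adding one site to $B$ changes at most $z+1$ terms. Hence, for $B\subset B'$,
\begin{equation}\label{lip}
|r(B',H')-r(B,H)|\le C\Big(\frac{|B'\setminus B|}{N}+|H'-H|\Big).
\end{equation}
Call $j$ \emph{blocked} if $h_j<-H_0-z$. Such a spin cannot flip at $H\le H_0$. The number of blocked sites is binomial, and exceeds $cN$ except with probability $e^{-cN}$. In particular $c\le\bar r\le C$.

Let $\eta^i$ be the evolution with spin $i$ held up. The first lemma expresses pooled averages through the state at a fixed field.

\begin{lemma}\label{Lpool}
For any observable $F\ge0$ of an avalanche and the trajectory around it,
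\begin{equation}\label{pool}
\E\!\!\sum_{\text{\rm aval.\ in }W}\!\!F=\int_W\! dH\;\E\!\!\sum_{i\notin\eta(H)}\!\!\lambda\big(\theta_i(\eta(H),H)\big)F_{H,i},
\end{equation}
where $F_{H,i}$ is evaluated on the trajectory that follows $\eta$ below $H$ and $\eta^i$ from $H$ on.
\end{lemma}

\noindent\emph{Proof.} As in Ref.~\cite{Dhar}, let $\eta_i$ be the evolution with spin $i$ held down, and put $\Theta_i(H)=\theta_i(\eta_i(H),H)$. Neither $\eta_i$ nor $\eta^i$ depends on $h_i$, and
\begin{equation}\label{two}
\eta(H)=\begin{cases}\eta_i(H)&\text{if }h_i+\Theta_i(H)<0,\\ \eta^i(H)&\text{otherwise.}\end{cases}
\end{equation}
Almost surely no two random fields differ by an even integer. Each avalanche then has a unique seed, and $i$ is the seed at $H$ exactly when $h_i=-\Theta_i(H)$ and $\eta_i$ does not jump at $H$. Between its finitely many upward jumps, $\Theta_i$ has unit slope. Changing variables from $h_i$ to $H$ therefore gives the weight $\lambda(\Theta_i)Q(\Theta_i)\,dH$. By (\ref{two}), $Q(\Theta_i)$ is the probability that $i\notin\eta(H)$ given the other fields, and on that event $\eta=\eta_i$ up to $H$. Summing over $i$ gives (\ref{pool}). $\square$

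Thus $W$ contains on average $n=N\int_W\bar r\,dH$ avalanches. A pooled avalanche is obtained by drawing $H$ with density proportional to $\bar r(H)$, and then the random fields and the seed $i$ with the weight in (\ref{pool}). This also defines $\av{\cdot}$ for $w=0$. Given $H$, the random fields have density
\begin{equation}\label{dens}
r(\eta(H),H)/\bar r(H)\le C
\end{equation}
with respect to their original law. Let $\G$ denote the data $(H,i,B_-,B_+)$, and put $r_\pm=r(B_\pm,H)$. Let $\xi=\sum_jh_j/(\sigma\sqrt N)$, which is a standard Gaussian under $\Prob$.

\begin{lemma}\label{Lexact}
Given $\G$, the intervals $\delta_\pm$ are independent, and
\begin{align}
\PW(\delta_+>u|\G)&=e^{-N\int_0^u r(B_+,H+v)dv},\label{fwd}\\
\PW(\delta_->u|\G)&=e^{-N\int_0^u r(B_-,H-v)dv}\nonumber\\
&\quad\times\E\big[e^{-u\xi/b-u^2/2b^2}\big|\eta(H)=B_-\big].\label{bwd}
\end{align}
\end{lemma}

Equation (\ref{fwd}) is the rule behind the one-bit-per-spin algorithm of Kuntz \emph{et al.} \cite{Kuntz}. Equation (\ref{bwd}) is its backward counterpart.

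\noindent\emph{Proof.} The weight in (\ref{pool}) is a function of $\G$. Fixing $\G$ thus conditions the original fields on three events, which involve disjoint groups of sites:
(1) $B_-$ is reachable at $H$;
(2) no site of $B_+\setminus B_-$ can flip from the state $B_-$, but all do once $i$ is forced up;
(3) $B_+$ is stable at $H$.
Up to null events, $\delta_->u$ means that (1) still holds at $H-u$, and $\delta_+>u$ means that (3) still holds at $H+u$. This gives the independence. The product of the factors $Q(\theta_j+u)/Q(\theta_j)$ over $j\notin B_+$ gives (\ref{fwd}).

With $B=B_-$, the left side of (\ref{bwd}) equals $\Prob(\eta(H-u)=B|\eta(H)=B)$. By Bayes' rule this is
\[
\Prob\big(\eta(H)=B\big|\eta(H-u)=B\big)\,\frac{\Prob(\eta(H-u)=B)}{\Prob(\eta(H)=B)} .
\]
The first factor is computed as for (\ref{fwd}). For the second, lowering $H$ by $u$ is the same as lowering every $h_j$ by $u$, which multiplies the Gaussian density by $e^{-u\xi/b-u^2/2b^2}$. $\square$

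The blocked sites other than the seed stay down in $B_\pm$. By (\ref{dens}) there is therefore a constant $c_0\in(0,\min\bar r)$ such that the event $\mathcal B=\{\min(r_+,r_-)<c_0\}$ has $\PW(\mathcal B)\le Ce^{-cN}$. Put $a_\pm=1/\max(r_\pm,c_0)$. Then
\begin{equation}\label{a}
c\le a_\pm\le C,\qquad |a_+-a_-|\le Cs/N .
\end{equation}

\begin{lemma}\label{Lexp}
There is a function $Z$ of $\G$, with $\av{Z^4}\le C$, such that for $u\ge0$ and $k=1,2$,
\begin{align}
\big|\PW(t_\pm>u|\G)-e^{-u/a_\pm}\big|&\le ZN^{-1/2},\label{surv}\\
\big|\av{t_\pm^k|\G}-k!\,a_\pm^k\big|&\le ZN^{-1/2}.\label{mom}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Let $Y=|\xi|/\sigma+1/\sigma^2$ and $Z_0=\E[e^{2Y}|\eta(H)=B_-]$. Jensen's inequality and (\ref{dens}) give $\av{Z_0^4}\le C$. Take $u\le\sqrt N$. Since $|\partial_Hr|\le\sigma^{-2}$, Lemma~\ref{Lexact} expresses $\PW(t_\pm>u|\G)$ as $e^{-ur_\pm}$ times a conditional average of $e^{-y}$, with $|y|\le uYN^{-1/2}$. Using $|e^{-y}-1|\le|y|e^{|y|}$, we obtain
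\begin{equation}\label{tail}
\big|\PW(t_\pm>u|\G)-e^{-ur_\pm}\big|\le Z_0N^{-1/2}\,ue^{-ur_\pm}.
\end{equation}
Outside $\mathcal B$, monotonicity in $u$ bounds the probability by $2Z_0e^{-c_0\sqrt N}$ for $u>\sqrt N$, and it vanishes for $u\ge N$. This gives (\ref{surv}), and integration against $ku^{k-1}du$ gives (\ref{mom}). On $\mathcal B$ both left sides are at most $CN^2$. So $Z=C(Z_0+N^3\mathbf 1_{\mathcal B})$ works. $\square$

We next fix the dependence of the mean size and the mean interval on $N$. Taking $F=s$ in (\ref{pool}) gives the sum rule
\begin{equation}\label{sum}
m(H_2)-m(H_1)=2s_1\int_W\bar r\,dH .
\end{equation}
The integrand of (\ref{pool}) is continuous in $H$ for this $F$, so $m'=2s_1\bar r$ when $w=0$. To bound $m'$ we use the fluctuations of the mean random field, an idea familiar from Refs.~\cite{Schwartz,Chayes}. The mean field $b\xi$ is independent of the differences $h_j-b\xi$. Hence $m'$ is the convolution of a positive measure with a Gaussian of width $b$. The standard Gaussian density obeys $\varphi(y+v)+\varphi(y-v)\ge\varphi(y)$ for $|v|\le1$, because $2e^{-1/2}>1$. Integration over $0\le v\le1$ yields $b\,m'(H)\le m(H+b)-m(H-b)$. Together with (\ref{sum}),
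\begin{equation}\label{s1}
s_1(w+b)\le C\Delta m,\quad \Delta m\equiv m(H_2+b)-m(H_1-b).
\end{equation}
Since $\Delta m\le2$ and $s\le N$, we always have
\begin{equation}\label{s12}
s_1\le CN^{1/2},\qquad s_2\le(Ns_1)^{1/2}\le CN^{3/4}.
\end{equation}

For the mean interval take $w=0$. The density (\ref{dens}) cancels the factor $1/r_-$, so $\av{a_-}=1/\bar r+O(e^{-cN})$. Given $\eta(H)$, the field of a down spin has mean $-\sigma^2\lambda(\theta_j)$, and so $2\sigma^2N\bar r=\E\sum_jh_jS_j$. Equations (\ref{a}), (\ref{mom}) and (\ref{s12}) then give
\begin{equation}\label{mean}
\frac{\av{t_\pm}}{N}=\frac{2\sigma^2}{\E\sum_jh_jS_j}\,\big[1+O(N^{-1/2})\big].
\end{equation}
The mean interval is thus set by the random-field energy, and it is of order $L^{-d}$ even at criticality. Reference~\cite{CV} found an exponent close to $3$ in $d=3$ but could not determine small deviations. There are none.

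We now turn to the correlations. With $\sigma_s^2=\Var s$ and $v_\pm^2=\Var t_\pm$ taken in the pool, define
\begin{equation}\label{rho}
\rho_\pm=\frac{\av{s\,t_\pm}-\av{s}\av{t_\pm}}{\sigma_s\,v_\pm}.
\end{equation}
In the notation of Ref.~\cite{CV}, $\rho_+=\rho_{s,\delta}$ and $\rho_-=\rho_{\delta,s'}$. Our main result is the following.

\begin{theorem}\label{main}
For every $z$-regular graph and every window of width $w\ge0$,
\begin{align}
|\rho_+-\rho_-|&\le C\,[N(w+b)]^{-1/2}\le C'N^{-1/4},\label{A}\\
|\rho_\pm|&\le C\,s_1/s_2,\label{B}\\
\rho_\pm^2&\le C\,s_1(w+b)\le C'\Delta m .\label{Cc}
\end{align}
\end{theorem}

By (\ref{A}), $\rho_+$ and $\rho_-$ cannot have different limits, however $\sigma$ and $W$ are tuned with $L$. This already excludes $\rho_+\to0.4$ together with $\rho_-\to0$. The other two bounds identify the common limit.

\begin{corollary}\label{cor}
Fix $d$, $\sigma$ and a field $H^*$. On periodic lattices, let $L\to\infty$ along sizes for which $m$ converges to a nondecreasing function $m_\infty$ at the continuity points of $m_\infty$. (By Helly's theorem every sequence of sizes has such a subsequence.)

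(i) In any fixed window with $w>0$ in which $\av{s^2}\to\infty$, $\rho_\pm\to0$.

(ii) For windows centered at $H^*$, with no further hypothesis, $\lim_{w\to0}\limsup_{L\to\infty}|\rho_\pm|=0$.

(iii) Let the windows shrink to $H^*$ as $L$ grows, at any speed. Then $\rho_\pm\to0$ if $m_\infty$ is continuous at $H^*$, and also if $\sup_L\PW(s>K)\to0$ as $K\to\infty$.

(iv) For such windows, if $m_\infty$ is continuous at $H^*$, then $s$, $t_-$ and $t_+$ become independent:
\[
\PW(s\in I,\,t_->u,\,t_+>u')-\PW(s\in I)\,e^{-\bar r(H^*)(u+u')}
\]
tends to zero, uniformly in $u,u'\ge0$ and in the set $I$.
\end{corollary}

The correlations of Ref.~\cite{CV} were measured in windows of fixed width $0.005$, and the fluctuations of $s$ were found to diverge at the critical point. By (i), that divergence itself forces $\rho_+$ to zero. The scaling argument given there takes $\av{s}$ and $\sigma_s$ to be both of order $L^{d_f}$, with $d_f\simeq2.88$. Equation (\ref{s12}) forbids this, since $\av{s}\le CL^{3/2}$. If one assumes instead a size law $s^{-\tau}$ with $1<\tau<2$, cut off at $L^{d_f}$, then (\ref{B}) reads $|\rho_\pm|\le CL^{-(\tau-1)d_f/2}$. The exponent is about $0.86$ for $\tau=1.6$ and the above $d_f$.

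Reference~\cite{CV} also compared the laws of the interval after and before an avalanche larger than a threshold $s_0$, and found them to differ. Let $p=\PW(s>s_0)$. H\"older's inequality gives $\av{Z|s>s_0}\le Cp^{-1/4}$. Equations (\ref{a}) and (\ref{surv}) then imply, for all $u$ and $s_0$,
\begin{multline}\label{restr}
\big|\PW(t_+>u|s>s_0)-\PW(t_->u|s>s_0)\big|\\
\le C\Big[\frac{\av{s|s>s_0}}{N}+(N^2p)^{-1/4}\Big].
\end{multline}
Unless $p=O(N^{-2})$, the two laws can therefore stay apart only if the selected avalanches flip a finite fraction of the system. For avalanches of size $L^{2.88}$ the first term is of order $L^{-0.12}$. This very slow decay is compatible with the difference seen at $L=30$.

The reason for these results is that an avalanche affects the next interval only through the rate $r$, which it changes by at most $Cs/N$. To prove Theorem~\ref{main}, we estimate in turn the denominator and the numerator of (\ref{rho}).

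Forcing up a blocked spin with blocked neighbors gives $s=1$. Forcing up $i$ gives $s\ge2$ if it has a neighbor $j$ with $-2\le h_j+H-z<0$ whose own neighbors, including $i$, are all blocked. By (\ref{pool}), both $\PW(s=1)$ and $\PW(s\ge2)$ are thus at least $c$. It follows that $\sigma_s^2\ge c$ and $\sigma_s^2\ge c(s_1-1)^2$, so
\[
c\,s_2\le\sigma_s\le s_2 .
\]
Equation (\ref{mom}) gives $v_\pm^2=2\av{a_\pm^2}-\av{a_\pm}^2+O(N^{-1/2})$. With (\ref{a}) and (\ref{s12}), this yields
\begin{equation}\label{v}
c\le v_\pm\le C,\qquad|v_+-v_-|\le CN^{-1/2}.
\end{equation}

In the numerator, $s$ is a function of $\G$. By (\ref{mom}) and H\"older's inequality, replacing $t_\pm$ by $a_\pm$ makes an error of at most
\[
N^{-1/2}\av{|s-s_1|Z}\le CN^{-1/2}\av{s^{4/3}}^{3/4}\le C\sqrt{s_1s_2/N}.
\]
Therefore
\begin{equation}\label{red}
\rho_\pm=\frac{\Cov(s,a_\pm)}{\sigma_sv_\pm}+O(\varepsilon),\qquad\varepsilon=\sqrt{\frac{s_1}{Ns_2}} .
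\end{equation}
Since $a_\pm$ is bounded, $|\Cov(s,a_\pm)|\le Cs_1$. Also $s_2^2\le Ns_1\le Ns_1^2$, so $\varepsilon\le N^{-1/2}\le s_1/s_2$. This proves (\ref{B}).

Subtracting the two cases of (\ref{red}), and using (\ref{v}) and the same covariance bound, we find
\begin{equation}\label{master}
\rho_+-\rho_-=\frac{\Cov(s,a_+-a_-)}{\sigma_sv_+}+O(\varepsilon).
\end{equation}
By (\ref{a}) and the Cauchy--Schwarz inequality, the first term is at most $Cs_2/N\le C(s_1/N)^{1/2}$ in absolute value. Equation (\ref{s1}) now gives (\ref{A}).

For (\ref{Cc}) we need the fluctuations of $r_-$. The Efron--Stein inequality \cite{Efron} bounds the variance of a function of independent variables by the sum of its mean conditional variances in each variable. By (\ref{two}), $r(\eta(H),H)$ takes only two values as $h_i$ varies. By (\ref{lip}), its conditional variance is at most $CQ(\Theta_i)|\eta^i\setminus\eta_i|^2/N^2$. Summing over $i$ gives
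\[
\E[r(\eta(H),H)-\bar r(H)]^2\le\frac{C}{N^2}\,\E\!\sum_{i\notin\eta(H)}\!|\eta^i(H)\setminus\eta(H)|^2 .
\]
We average over $H$ and use (\ref{pool}) and (\ref{dens}) to get $\av{[r_--\bar r(H)]^2}\le Cs_2^2/N$. By (\ref{lip}) and (\ref{sum}), $\bar r$ varies by at most $Cws_1$ across $W$. The standard deviation of $a_-$ is thus at most $C(s_2N^{-1/2}+ws_1)$, and by (\ref{a}) so is that of $a_+$. Equation (\ref{red}) gives
\[
|\rho_\pm|\le C(s_2N^{-1/2}+ws_1).
\]
Multiplying this by (\ref{B}), and using $s_1\le s_2$ and (\ref{s1}), proves (\ref{Cc}). $\square$

We can now prove Corollary~\ref{cor}. Part (i) follows from (\ref{B}) and $s_1\le C/w$. If $m_\infty$ is continuous at $H^*$, parts (ii) and (iii) follow from (\ref{Cc}). Suppose instead that it jumps by $J>0$. A centered subwindow of width $\gamma$ holds a fraction at least $c\gamma/w$ of the avalanches. By (\ref{sum}), their mean size is at least $cJ/\gamma$ for large $L$. So $\liminf s_2^2\ge cJ^2/(\gamma w)$ for every small $\gamma$, and (i) applies. This completes (ii). For the second case of (iii), use (\ref{Cc}) along subsequences where $s_1$ is bounded. Along those where $s_1\to\infty$, the inequality $s_1\le K+s_2\PW(s>K)^{1/2}$ gives $s_1/s_2\to0$, and (\ref{B}) applies.

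For (iv) we use a theorem of Keller, Mossel and Sen (Corollary 1.7 of Ref.~\cite{KMS}). It concerns an increasing event of $N$ independent unit Gaussians that is invariant under a transitive permutation group. A common shift of the means by $C\log(1/2\epsilon)/\sqrt{\log N}$ raises its probability from $\epsilon$ to at least $1-\epsilon$. We apply it to the events $\{x(H)\ge y\}$, where $x=|\eta|/N$. For fixed $\epsilon,\gamma>0$ and large $N$, if $\Prob(x(H)\ge y)\ge\epsilon$ then $\E\,x(H+\gamma)\ge y-\epsilon$. Hence $x(H)$ exceeds $\E\,x(H+\gamma)+2\epsilon$ with probability less than $\epsilon$. Continuity of $m_\infty$ then gives $\E|x-\E x|=2\E(x-\E x)_+\to0$, uniformly in $W$. By (\ref{lip}), both $Cx+r$ and $Cx-r$ are increasing in the random fields. Their covariance is nonnegative by Harris' inequality, as in Ref.~\cite{Newman}, so the disorder variance of $r$ is at most $C^2$ times that of $x$. With (\ref{lip}), (\ref{dens}) and $s_1/N\to0$, this gives $\av{|r_\pm-\bar r(H^*)|}\to0$. The independence in Lemma~\ref{Lexact} and Eq.~(\ref{surv}) complete the proof. $\square$

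Equation (\ref{master}) also shows where the asymmetry between the two intervals is largest in a fixed window. It is largest on the first-order line, and is of smaller order at a critical point without macroscopic avalanches.

\begin{theorem}\label{first}
Fix a window with $w>0$. Suppose that, in probability, its largest avalanche has $s/N\to\Delta>0$ and $r_\pm\to r_\pm^*$, while the second largest has $s/N\to0$. Then, with $n$ the mean number of avalanches in $W$,
\begin{equation}\label{amp}
\rho_+-\rho_-=\frac{1/r_+^*-1/r_-^*+o(1)}{v_+\sqrt n}.
\end{equation}
If instead the largest avalanche has $s/N\to0$ in probability and $\av{s^2}\to\infty$, then $\rho_+-\rho_-=o(N^{-1/2})$.
\end{theorem}

\noindent\emph{Proof.} Here $n\asymp N$ and $s_1=O(1)$. The sizes in one realization add up to at most $N$, so the avalanches of size $o(N)$ contribute $o(N^2)$ to $\sum s^2$. By (\ref{a}) they contribute $o(N)$ to $\sum s(a_+-a_-)$. In the first case, bounded convergence gives
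\begin{align*}
n\av{s^2}&=N^2[\Delta^2+o(1)],\\
n\av{s(a_+-a_-)}&=N[\Delta(1/r_+^*-1/r_-^*)+o(1)].
\end{align*}
Moreover $s_1\av{a_+-a_-}=O(1/N)$ and $\varepsilon=o(N^{-1/2})$. Substitution in (\ref{master}) gives (\ref{amp}). In the second case, $s_2/N$ and $\varepsilon$ are both $o(N^{-1/2})$. $\square$

In words, the asymmetry is the jump of the mean interval, divided by the standard deviation of the intervals and by $\sqrt n$. This makes quantitative the link with the jump of activity proposed in Ref.~\cite{CV}.

The hypothesis of Theorem~\ref{first} is the accepted picture at weak disorder, but we do not prove it for the cubic lattice. To show unconditionally that (\ref{A}) and (\ref{B}) are sharp, we consider another family of graphs. For arbitrarily large $z$ there are infinitely many $z$-regular graphs whose adjacency eigenvalues, apart from the top one, are at most $2\sqrt z$ in modulus \cite{LPS}. On them every set $B$ of density $x$ satisfies
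\begin{equation}\label{mix}
N^{-1}\sum_j[n_j(B)/z-x]^2\le 4x(1-x)/z\le1/z .
\end{equation}
Take $\sigma=z/2$ and $y=H/z$. Let $\Phi$ be the distribution function of $h_j/z$, and put $D(x,y)=\Phi(y-1+2x)-x$. Apply Chebyshev's inequality to (\ref{mix}) and the Glivenko--Cantelli theorem to the fields. With probability tending to one, the fraction of sites with $h_j+\theta_j(B,H)\ge0$ is $x+D(x,y)+O(z^{-1/3})$, uniformly in $B$ and $H$. For $B=\eta(H)$ these sites are exactly $B$. For any set met on the way to $\eta(H)$ they include $B$. So $|D|=O(z^{-1/3})$ at the density of $\eta(H)$, and $D\ge-O(z^{-1/3})$ at all smaller densities.

The sign of $D$ is that of $y-g(x)$, where $g(x)=\Phi^{-1}(x)+1-2x$ is the mean-field curve \cite{Sethna1993}. Since $g'(1/2)<0$, $g$ has a local maximum $y_*$ at some $x_1<1/2$, and it returns to $y_*$ at a unique $x_2>1-x_1$. Given a small $\epsilon$, choose a window $|y-y_*|\le\gamma$ with $\gamma<\epsilon$ small, and then $z$ large. By compactness, all states in the window have density within $\epsilon$ of $x_1$ or $x_2$. At the lower end $D(x_1,y)<0$, so the state is near $x_1$. At the upper end the only zero of $D$ is near $x_2$. A single avalanche must therefore cross from $x_1$ to $x_2$.

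Near $x_k$, Eq.~(\ref{mix}) gives $zr=f_k+O(\epsilon)$, where $f_k=\Phi'(\Phi^{-1}(x_k))$. Here $f_2<f_1$ because $x_2>1-x_1$. Every other avalanche starts and ends near the same $x_k$. With probability tending to one, therefore,
\[
\sum s(a_+-a_-)=zN\big[(x_2-x_1)(f_2^{-1}-f_1^{-1})+O(\epsilon)\big],
\]
with an absolute constant in the error. The sum is always $O(N)$. Fixing $\epsilon$ small, we obtain $\Cov(s,a_+-a_-)\ge c$, $s_1\asymp1$ and $s_2\asymp\sqrt N$. Equation (\ref{master}) gives $\rho_+-\rho_-\ge cN^{-1/2}$. Thus both (\ref{A}) and (\ref{B}) are attained in this fixed window, up to constants.

In summary, in the driven Gaussian RFIM the size of an avalanche has the same limiting correlation with the following interval as with the preceding one, at every disorder and field. That limit is zero at any critical point where the magnetization is continuous, and in any fixed window where $\av{s^2}$ diverges. In such a window the asymmetry is at most of order $N^{-1/2}$, and it reaches this order only through macroscopic avalanches. Our bounds leave one case open: a window that shrinks with $L$ onto a jump of $m_\infty$, while a finite fraction of all its avalanches has diverging size. A power law with $\tau>1$ excludes this case, and (\ref{A}) holds in it regardless. We have not optimized the constants, so the bounds do not contradict the values measured on small lattices, only their extrapolation. The results suggest that experiments should look for this memory in small samples near a first-order jump, where one avalanche can change the triggering rate by a finite factor.

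\end{document}
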